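\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
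\newcommand{\Aff}{\mathbb A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title[Essential $p$-dimension of solvable group schemes]{Essential $p$-dimension of group schemes whose connected component is solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L15, 20G15, 11E72}
\keywords{Essential dimension, algebraic torus, infinitesimal group scheme, generic stabilizer, gerbe}

\begin{abstract}
L\"otscher, MacDonald, Meyer and Reichstein bounded the essential $p$-dimension of an extension of a smooth finite $p$-group by a torus in characteristic $\neq p$. We work in characteristic $p$, drop smoothness, and determine to within one the essential $p$-dimension of every affine group scheme $G$ of finite type with $G^0$ solvable. We find the exact value for $G\times\alpha_p$, and for $G$ itself when $G^0$ is an extension of a solvable group of height at most one by a torus.
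\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a field $k$. An \emph{algebraic group} will be an affine group scheme of finite type, smooth or not, and torsors are taken in the fppf topology. The essential $p$-dimension $\ed(G;p)$ is unchanged when $k$ is replaced by a $p$-special closure, and then $G/G^0$ by a Sylow $p$-subgroup. (A field is \emph{$p$-special} if all of its finite extensions have $p$-power degree.)

Suppose that $k$ is $p$-special and consider an extension
\begin{equation}\label{e.seq}
1\to T\to G\to F\to 1 .
\end{equation}
When $\Char k\ne p$, $T$ is a torus and $F$ is a smooth finite $p$-group, L\"otscher, MacDonald, Meyer and Reichstein \cite[Theorem 1.1]{LMMR2} proved that
\begin{equation}\label{e.lmmr}
\min\dim\rho-\dim G\le \ed(G;p)\le\min\dim\mu-\dim G .
\end{equation}
Here $\rho$ runs over the \emph{$p$-faithful} representations, those whose kernel is finite of order prime to $p$, and $\mu$ over those which are moreover generically free modulo their kernel. This generalizes the theorem of Karpenko and Merkurjev \cite{KM} on finite $p$-groups. Reichstein and Scavia \cite{RS} later showed that the upper bound is attained if $F$ is diagonalizable, and Yang \cite{Ya} extended the finite case to gerbes, still in characteristic $\ne p$.

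In characteristic $p$ the lower bound in \eqref{e.lmmr} already fails for $G=\ZZ/p$. Smoothness of $F$ also becomes a real restriction, since smooth finite $p$-groups are only the \'etale members of the class of unipotent groups. Groups of multiplicative type were treated in \cite{LMMR1}. Reichstein and Vistoli \cite{RV} proved that $\ed(F;p)\le1$ for $F$ smooth and finite, and Tossici and Vistoli \cite{TV} found the general lower bound $\dim\Lie G-\dim G$. Baek \cite{Ba} has recently computed $\ed(\PGL_n;p)$ in characteristic $p$, along with the value for some related groups.

Our main result removes the smoothness assumption. The \emph{generic stabilizer} of an action is the scheme-theoretic stabilizer of a geometric generic point.

\begin{thm}\label{thm.main}
Let $k$ be a $p$-special field of characteristic $p$. Let $G$ be an extension \eqref{e.seq} of an arbitrary unipotent group $F$ by a connected group $T$ of multiplicative type. Choose $V$ of least dimension among the representations of $G$ which are $p$-faithful on $T$. Let $S$ be its generic stabilizer and put $\lambda=\dim V+\dim\Lie S$. Then
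\begin{equation}\label{e.main}
\lambda-\dim G\ \le\ \ed(G;p)\ \le\ \ed(G\times\alpha_p;p)\ =\ \lambda-\dim G+1 .
\end{equation}
The same holds if $G/N$ has this form for some unipotent normal subgroup $N$, with $V$ chosen for $G/N$ and $S$ computed in $G$.
\end{thm}

When $G/G^0$ is a $p$-group, the last sentence covers the cases where $G^0$ is nilpotent, trigonalizable, or smooth and solvable. To reach all solvable groups we iterate the passage to a representation. A \emph{tower} for $G$ is a $G$-scheme $X$, with $[X/G]$ connected, obtained from $\Spec k$ by finitely many equivariant steps of the following kinds: passing to a vector bundle, to the projectivization of a vector bundle, to a dense open subscheme, or to a finite \'etale cover of degree prime to $p$.

\begin{thm}\label{thm.solv}
Let $k$ be any field of characteristic $p$ and $G$ an algebraic group with $G^0$ solvable. Then \eqref{e.main} holds with
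\[ \lambda=\min\,(\dim X+\dim\Lie S), \]
where $X$ runs over the towers whose generic stabilizer $S$ has $S^0$ unipotent.
\end{thm}

No search through all towers is needed: Section~\ref{s.overview} gives a finite procedure which always ends at a minimizing one.

Both values allowed by \eqref{e.main} occur. Over an algebraically closed field, $\alpha_{p^2}$ and the $p$-torsion of a supersingular elliptic curve both have $\lambda=1$, and their essential $p$-dimensions are $1$ and $2$ (Example~\ref{ex.ell}). These groups have height two. In height at most one we can always decide between the two values. Put $\varepsilon(S)=1$ if $S$ is \'etale of order divisible by $p$, and $\varepsilon(S)=0$ otherwise.

\begin{thm}\label{thm.height}
In Theorem~\ref{thm.solv}, suppose that $G^0$ is an extension of a group of height $\le1$ by a group of multiplicative type. Then
\[ \ed(G;p)=\min\,\bigl(\dim X+\dim\Lie S+\varepsilon(S)\bigr)-\dim G , \]
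the minimum being over the same towers. If $G$ is also as in Theorem~\ref{thm.main}, it is attained at $X=V$.
\end{thm}

This applies in particular to every solvable restricted Lie algebra. For nilpotent ones we obtain an analogue of the Karpenko--Merkurjev theorem.

\begin{cor}\label{cor.lie}
Let $G$ be as in Theorem~\ref{thm.main} and of height one; for example, let $G$ be the height one group of a nilpotent restricted Lie algebra. Then
\[ \ed(G)=\ed(G;p)=\dim V+\dim\Lie S . \]
\end{cor}

We do not decide between the two values of \eqref{e.main} in general, and we do not treat non-solvable $G^0$.

The lower bounds come from Theorem~\ref{thm.red}, which upgrades the Karpenko--Merkurjev inequality to an equality involving the generic stabilizer. It holds in every characteristic, and for $\Char k\ne p$ it sharpens the lower bound in \eqref{e.lmmr} (Remark~\ref{rem.tame}).

Section~\ref{s.gerbes} contains preliminaries. In Section~\ref{s.overview} we deduce Theorems~\ref{thm.main} and~\ref{thm.solv} from three statements, which are proved in Sections~\ref{s.ranks}, \ref{s.red} and~\ref{s.unip}. Section~\ref{s.height} contains the proofs of Theorem~\ref{thm.height} and Corollary~\ref{cor.lie}, and two examples.

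\section{Gerbes and prime-to-\texorpdfstring{$p$}{p} extensions}\label{s.gerbes}

Stacks are algebraic, of finite type over a field $\kappa$, with affine diagonal. For an object $\xi$ of a stack $\cY$ over a field $K$, let $\ed(\xi)$ be the least transcendence degree over $\kappa$ of a subfield to which $\xi$ descends. Let $\ed(\xi;p)$ be the minimum of $\ed(\xi_{K'})$ over the finite extensions $K'/K$ of degree prime to $p$, and $\ed_\kappa(\cY;p)$ the supremum of these numbers. They do not increase when $K$, respectively $\kappa$, is enlarged, and they do not change on passing to a $p$-special closure. See \cite{Me} and \cite{BRV}.

The \emph{inertia group} $H$ of a gerbe $\cX$ over $\kappa$ is the automorphism group of an object over an algebraically closed field. A \emph{subgroup} of $\cX$ is a flat closed subgroup $N$ of its inertia stack; for $\cX=BG$ this is a normal subgroup of $G$. We write $\cX/N$ for the rigidification \cite[Appendix A]{AOV}. Identity components, derived subgroups, and the multiplicative part of a commutative group are preserved by isomorphisms over any base ring. So these constructions apply to subgroups of $\cX$.

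Coherent sheaves on $\cX$ are vector bundles. There is a faithful one $\cE$: push forward a faithful representation from a finite extension over which $\cX$ is neutral. Its frame bundle $\Fr(\cE)$ is a form of $\GL_n/H$, so it is a smooth, geometrically integral algebraic space.

An integral stack $\cY$ has a dense open substack which is a gerbe over an integral scheme \cite[Tag 06RC]{St}. The generic fibre $\cY_\eta$ is the \emph{generic gerbe}. If $H$ is its inertia group, its base field $\kappa(\cY)$ has transcendence degree $\dim\cY+\dim H$ and lies in every field of definition of an object of $\cY_\eta$. Hence
\begin{equation}\label{e.generic}
\ed_\kappa(\cY_\eta;p)=\dim\cY+\dim H+\ed_{\kappa(\cY)}(\cY_\eta;p).
\end{equation}

Put $\delta(H)=\dim\Lie H-\dim H$. In characteristic $p$, a gerbe $\cX$ with inertia group $H$ satisfies
\begin{equation}\label{e.tv}
\ed_\kappa(\cX;p)\ge\ed(H;p)\ge\delta(H),
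\end{equation}
by the argument of \cite[Theorem 1.2]{TV}. Indeed, suppose that the generic fibre of $\GL_n\to\GL_n/H$ descends, after a separable extension, to the generic fibre of a torsor $X\to B$. Then $X$ is generically smooth and $\Lie H$ embeds in its tangent spaces.

\begin{defn}
A finitely generated extension $L/K$ of transcendence degree $d$ is \emph{admissible} if $L$ has a valuation, trivial on $K$, whose value group is $\ZZ^d$ with the lexicographic order and whose residue field has finite degree prime to $p$ over $K$.
\end{defn}

Purely transcendental extensions are admissible. Part (a) below is the familiar going-up argument; compare \cite[Proposition A.4]{RY} and \cite[Section 3]{RS}.

\begin{lem}\label{lem.adm}
Let $\xi$ be an object of a stack over a field $K$.

(a) If $L/K$ is admissible and $L'/L$ is finite of degree prime to $p$, then the valuation extends to $L'$ with ramification index and residue degree prime to $p$. In particular $L'/K$ is admissible.

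(b) Let $L/K$ be an extension in which every finitely generated $K$-subalgebra has a maximal ideal of degree prime to $p$. Then $\ed(\xi;p)\le\ed(\xi_L)$.

(c) If $L/K$ is admissible, then $\ed(\xi;p)=\ed(\xi_L;p)$.
\end{lem}

\begin{proof}
Suppose that $L/K$ is admissible and $d>0$. The rank one coarsening of the valuation is discrete, with residue field of transcendence degree $d-1$. So it is the order of vanishing along a prime divisor $D$ on a regular model $X$ of $L$, and $K(D)/K$ is admissible.

(a) Divisorial valuations satisfy $\sum e_if_i=[L':L]$. Choose an extension with $e_if_i$ prime to $p$ and repeat on the residue fields.

(b) Suppose that $\xi_L$ comes from an object $\xi_0$ over $L_0\subset L$. Spread $\xi_0$ out over a finitely generated $\kappa$-algebra $A_0\subset L_0$. The isomorphism with $\xi$ is defined over a finitely generated $K$-algebra $A\subset L$ containing $A_0$. Over any residue field of $A$, the object $\xi$ descends to a residue field of $A_0$.

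(c) By (a) and (b), it suffices to show that every model of $L$ has a closed point of degree prime to $p$. By induction on $d$, the divisor $D$ has one, and so $X$ has one. The greatest common divisor of the degrees of closed points is the same for a regular variety and for any dense open subset \cite[Proposition 6.8]{GLL}. This proves the assertion.
\end{proof}

Call a gerbe \emph{primary} if $\kappa$ is $p$-special and $H/H^0$ is a $p$-group. Equivalently, its \'etale fundamental group, an extension of the Galois group of $\kappa$ by $H/H^0$, is a pro-$p$ group.

\begin{lem}\label{lem.steps}
Let $\cY'\to\cY$ be a representable morphism of integral stacks.

(a) If it is a vector bundle, the projectivization of one, or a $\GL_n$-torsor, then $\ed_\kappa(\cY_\eta;p)\le\ed_\kappa(\cY'_\eta;p)$.

(b) If it is finite \'etale of degree prime to $p$, then equality holds.

(c) A gerbe over a $p$-special field has a primary finite \'etale cover of degree prime to $p$.
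\end{lem}

\begin{proof}
In (a), an object of $\cY_\eta$ lifts to $\cY'_\eta$ over the function field of its fibre, which is purely transcendental. Apply Lemma~\ref{lem.adm}(c). In (b), an object lifts after an extension of degree prime to $p$, and any lift descends to a finite extension of a field of definition of that object. For (c), take the cover given by a Sylow pro-$p$ subgroup of the fundamental group.
\end{proof}

\section{Proof of Theorems~\ref{thm.main} and~\ref{thm.solv}: the main steps}\label{s.overview}

Let $\cX$ be a gerbe over a field $\kappa$ of any characteristic and $N$ a unipotent subgroup of $\cX$. Let $C$ be a subgroup of $\cX/N$ which is isomorphic to the pullback of $\mu_p^r$ from $\kappa$, and hence central. Vector bundles on $\cX/N$ are graded by the character group $C^*$. Write $d(\chi)$ for the least rank of a non-zero bundle of weight $\chi$.

A bundle on $\cX/N$ of least rank among those faithful on $C$ has the form $V=V_1\oplus\dots\oplus V_r$. Here $V_i$ has weight $\chi_i$ and rank $d(\chi_i)$, and $\chi_1,\dots,\chi_r$ is a basis of $C^*$ minimizing $\sum d(\chi_i)$. Put
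\[ \cP=\mathbb P(V_1)\times_\cX\dots\times_\cX\mathbb P(V_r). \]

\begin{thm}\label{thm.red}
Suppose that, for every $\chi\in C^*$, the rank of every bundle of weight $\chi$ on $\cX/N$ is divisible by $d(\chi)$. Then
\[ \ed_\kappa(\cX;p)=\ed_\kappa(\cP_\eta;p). \]
\end{thm}

In our situation the hypothesis is guaranteed by the following counterpart of \cite[Proposition 4.2]{LMMR2}.

\begin{prop}\label{prop.ranks}
Let $\cX$ be a primary gerbe in characteristic $p$ with $H^0$ solvable. Then the rank of every simple vector bundle on $\cX$ is a power of $p$.
\end{prop}

The upper bound rests on an extension of the theorem of \cite{RV}.

\begin{prop}\label{prop.unip}
Let $U$ be a unipotent group over a $p$-special field of characteristic $p$. Then $\ed(U;p)\le\delta(U)+1$. If $A\simeq\alpha_p$ is a central subgroup, then $\ed(U;p)\le\delta(U/A)+1$.
\end{prop}

We grant these three statements for now, and assume $\Char k=p$. Since $\ed(\alpha_p)=1$, we have
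\[ \ed(G;p)\le\ed(G\times\alpha_p;p)\le\ed(G;p)+1 . \]
So only the equality in \eqref{e.main} needs proof.

We use two facts about groups over an algebraically closed field of characteristic $p$ \cite[Expos\'e XVII, \S4 and 5.1.1]{SGA3}. A connected group is unipotent if and only if it does not contain $\mu_p$, and an extension of $\mu_p^r$ by a unipotent group splits. Note also that a gerbe with unipotent inertia is neutral. This follows from the derived series, since $H^2$ of a field with coefficients in a commutative unipotent group vanishes.

\subsection*{The upper bound}
Let $X$ be a tower with $S^0$ unipotent, and let $\kappa$ be a $p$-special closure of the base field of $[X/G]_\eta$. A primary cover of this gerbe over $\kappa$ has the form $BU$, with $U$ unipotent and $\delta(U)=\delta(S)$. For $\Lambda=1$ or $\alpha_p$, Lemma~\ref{lem.steps} and \eqref{e.generic} give
\begin{equation}\label{e.upper}
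\ed(G\times\Lambda;p)+\dim G\le\dim X+\dim S+\ed_\kappa(U\times\Lambda;p).
\end{equation}
For $\Lambda=\alpha_p$, the right side is at most $\dim X+\dim\Lie S+1$ by Proposition~\ref{prop.unip}.

\subsection*{The lower bound}
Let $Y$ be a tower with generic stabilizer $H$, and let $X$ be the total space of a sum of $r$ equivariant line bundles on $Y$. The generic stabilizer $S$ of $X$ is the common kernel of the corresponding characters of $H$. We call $X$ \emph{tight} if
\begin{enumerate}
\item[(i)] $\ed(G\times\Lambda;p)=\ed_k([Y/G]_\eta\times B\Lambda;p)$ for $\Lambda=1$ and $\Lambda=\alpha_p$;
\item[(ii)] $S^0$ is unipotent;
\item[(iii)] $H$ contains a copy of $\mu_p^r$ which meets $S$ trivially.
\end{enumerate}
For a tight tower, \eqref{e.generic} and \eqref{e.tv} give
\[ \ed(G\times\alpha_p;p)+\dim G\ge\dim Y+\dim\Lie H+1\ge\dim X+\dim\Lie S+1 . \]
This matches the upper bound. Thus a tight tower attains the minimum in Theorem~\ref{thm.solv}, and it remains to construct one.

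We adapt the subgroup $C(G)$ of \cite{LMMR2}. Let $T$ be a connected subgroup of multiplicative type of a primary gerbe. The fundamental group acts on the character group $T^*$ through a finite $p$-group $\Gamma$. Let $I\subset\ZZ[\Gamma]$ be the augmentation ideal, and let $C(T)\subset T$ have character group $T^*/(pT^*+IT^*)$. Then $C(T)$ is the pullback of some $\mu_p^r$.

Since $I$ is nilpotent modulo $p$, a submodule of $T^*$ surjects onto $C(T)^*$ exactly when it has finite index prime to $p$. So a bundle is faithful on $C(T)$ if and only if it is $p$-faithful on $T$. In particular, $C(T)\ne1$ if $T\neq1$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The representation $V$ has least dimension among the representations of $G/N$ which are faithful on $C=C(T)$. Let $Y=\prod\mathbb P(V_i)$, and let $X$ be the sum of the $r$ tautological line bundles. Then $X$ is equivariantly birational to $V$, so it suffices to check that $X$ is tight.

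Condition (i) is Theorem~\ref{thm.red} for the gerbe $B(G\times\Lambda)$ and its subgroup $N\times\Lambda$. All $T$-weight components of a generic vector of $V$ are non-zero, so its stabilizer in $T$ has order prime to $p$. Hence $S$ contains no $\mu_p$, which gives (ii). Finally, the preimage of $C$ in $G$ acts trivially on $Y$. Over an algebraically closed field it contains a subgroup mapping isomorphically onto $C$, and this subgroup meets $S$ trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.solv}]
Start with $\cX=BG$ and repeat the following step.

Pass to a $p$-special closure of the base field of $\cX$, and then to a primary cover. Let $J$ be the subgroup of $\cX$ which is the common kernel of all line bundles. If $J^0$ is unipotent, stop. Otherwise let $J'$ be the last term of the derived series of $J^0$ which is not unipotent, and let $N$ be the next term. The multiplicative part $T$ of $J'/N$ is connected and non-trivial. Form $\cP$ from $N$ and $C=C(T)$, and replace $\cX$ by $\cP_\eta$.

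By Lemma~\ref{lem.steps}(b), Proposition~\ref{prop.ranks} and Theorem~\ref{thm.red}, a step does not change $\ed_k(\cX\times B\Lambda;p)$. The new group $J$ is contained in the old one, because line bundles pull back. It is strictly smaller, because the tautological line bundles on $\cP$ are non-trivial on the preimage of $C$. Over a large enough field these groups form a strictly decreasing chain of closed subgroups of $G$, so the process stops.

Let $H$ be the final inertia group. The quotient $D=H/J$ is diagonalizable, and all its characters come from line bundles. Choose $r$ line bundles giving a basis of $D^*/pD^*$, and let $S$ be their common kernel. Then $S/J$ is finite of order prime to $p$, so $S^0=J^0$ is unipotent. The map $H/J^0\to D$ is \'etale, so the Frobenius kernel $\mu_p^r$ of $D$ lifts to $H/J^0$, and then to $H$. This lift meets $S$ trivially.

The finitely many bundles and covers used are defined over finite extensions of degree prime to $p$, and they extend over dense open substacks. So they define a tower, and we have shown that it is tight.
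\end{proof}

\begin{rem}\label{rem.tame}
Let $\Char k\ne p$ and let $G$ be as in \eqref{e.lmmr}. Let $V$ be a $p$-faithful representation of least dimension, and $S_p$ a Sylow $p$-subgroup of its generic stabilizer. By \cite[Propositions 4.2 and 4.3]{LMMR2}, Theorem~\ref{thm.red} applies with $N=1$ and $C=C(G)$. The inertia group $H$ of $\cP_\eta$ contains $H'=C\times S_p$. Recall from \cite{Me} that
\begin{equation}\label{e.subgroup}
\ed(H;p)+\dim H\ge\ed(H';p)+\dim H'
\end{equation}
for any subgroup $H'\subset H$. With \eqref{e.generic} and \cite{KM} this gives $\ed(G;p)\ge\dim V+m-\dim G$, where $m$ is the least dimension of a faithful representation of $S_p$ over an algebraically closed field. For diagonalizable $F$ this is the bound of \cite{RS}.
\end{rem}

\section{Ranks of simple vector bundles}\label{s.ranks}

\begin{lem}\label{lem.ranks}
Let $H$ be an algebraic group over an algebraically closed field of characteristic $p$, with $H^0$ solvable and $H/H^0$ a $p$-group. Then every irreducible representation $V$ of $H$ has $p$-power dimension.
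\end{lem}

\begin{proof}
We use Clifford theory and induction on $\dim V$. We may assume that $\dim V>1$ and that $H$ is a subgroup of $\GL(V)$ containing the scalars $\Gm$.

Suppose first that $H$ has a commutative normal subgroup not contained in $\Gm$. It spans a commutative $H$-stable subalgebra $R\subset\End V$ of dimension $>1$. If $\mathfrak a\ne0$ is an $H$-stable ideal of $R$, then $\mathfrak aV=V$, so $\mathfrak a=R$. Therefore $\Spec R$ is a single orbit $H/H'$. The equivariant sheaf $V$ on $H/H'$ corresponds to an irreducible representation $V'$ of $H'$, and $\dim V=\dim R\cdot\dim V'$.

The components of $H/H'$ are permuted transitively by the $p$-group $H/H^0$. Each is a homogeneous space of a Frobenius kernel of $H$, and so has $p$-power length. Thus $\dim R$ is a power of $p$. Since $H'$ contains $H^0_{\rm red}$, its component group is a $p$-group, and induction applies to $V'$.

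Now suppose that every commutative normal subgroup of $H$ is scalar. The solvable group $H/\Gm$ has a non-trivial commutative normal subgroup $B$. Its preimage $\widetilde B$ has center $\Gm$, so the commutator pairing $B\times B\to\Gm$ has trivial kernel. Characters of $B$ are constant in connected reduced families, so $B^0_{\rm red}$ lies in this kernel. Hence $B$ is finite and $\widetilde B$ is a non-degenerate theta group. By \cite[Chapter V, \S2]{MB}, its representations of weight one are the multiples of a single irreducible one $W$, of dimension $|B|^{1/2}$.

The prime-to-$p$ part of $B$ lifts to the smooth connected solvable group $H^0_{\rm red}$, in which commutators are unipotent. So the pairing vanishes on this part, and $|B|$ is a power of $p$. Write $V=W\otimes V'$. The group $H$ normalizes $\End W$ and hence $\End V'$. The preimage in $\GL(V')$ of the image of $H\to\PGL(V')$ satisfies our hypotheses and acts irreducibly. Induction completes the proof.
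\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.ranks}]
Let $V$ be a simple bundle, $\Delta$ its division algebra of endomorphisms, and $Z$ the center of $\Delta$. The subbundles of $V_{\bar\kappa}$ correspond to the right ideals of $\Delta\otimes_\kappa\bar\kappa$. Hence $V_{\bar\kappa}$ has length $[Z:\kappa]\deg\Delta$, which is a power of $p$ because $\kappa$ is $p$-special. Its composition factors are conjugate under $\Aut(\bar\kappa/\kappa)$, so they have a common rank. This rank is a power of $p$ by Lemma~\ref{lem.ranks}.
\end{proof}

\section{Proof of Theorem~\ref{thm.red}}\label{s.red}

The inequality $\le$ follows from Lemma~\ref{lem.steps}(a). For the other, we will show that choosing a point of $\cP$ over a field of definition of a generic object of $\cX$ produces an object as hard to define as a generic object of $\cP$.

Put $\cX'=\cX/N$ and $\cQ=\cX'/C$. Choose faithful bundles $\cE$ on $\cX$ and $\cE'$ on $\cQ$, and let $K$ be the function field of $\Fr(\cE')$. Write $\cX_K$ and $\cX'_K$ for the pullbacks of $\cX$ and $\cX'$ along $\Spec K\to\cQ$. They are gerbes over $K$. The second is banded by $C$, and so defines a homomorphism $\beta\colon C^*\to\Br(K)$.

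The algebras $\End V_i$ descend to $\cQ$ and give central simple $K$-algebras of class $\pm\beta(\chi_i)$. Let $Y$ be the product of their Severi--Brauer varieties, so that $\cP\times_\cX\cX_K=Y\times\cX_K$. Put $L=K(Y)$ and $m=\dim Y$.

The next lemma assembles results and arguments of Karpenko and Merkurjev. For the first step compare \cite[Theorem 4.4]{KM} and \cite{Ya}, and for the last two compare \cite[Lemma 3.10]{KM2} and \cite{Ka}.

\begin{lem}\label{lem.rigid}
Let $L'/L$ be finite of degree prime to $p$. Then every point of $Y(L')$ lies over the generic point of $Y$, and the resulting second embedding $L\hookrightarrow L'$ has degree prime to $p$.
\end{lem}

\begin{proof}
The index of $\beta(\chi)$ is the greatest common divisor of the ranks of the bundles of weight $\chi$ on $\cX'_K$. This gerbe is a limit of open substacks of a vector bundle over the quotient stack $\cX'$. By homotopy invariance and localization \cite{Th}, the map $G_0(\cX')\to G_0(\cX'_K)$ is onto. It preserves weights and ranks, so $\ind\beta(\chi)=d(\chi)$.

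Over any field, the canonical $p$-dimension of a finite $p$-torsion subgroup of the Brauer group is the minimum of $\sum(\ind a_j-1)$ over its bases $(a_j)$ \cite[Theorem 2.1]{KM}. A basis of $\beta(C^*)$ lifts to part of a basis of $C^*$, which can be completed by elements of $\ker\beta$. So for $\beta(C^*)$ this minimum is at least $\sum(d(\chi_i)-1)=m$. As $L$ is a generic splitting field of $\beta(C^*)$, no proper closed subvariety of $Y$ acquires a closed point of degree prime to $p$ over $L$.

Now $Y_L$ is a product of projective spaces. Intersecting with linear subspaces, we conclude that $\CH^j(Y)\to\CH^j(Y_L)/p$ is zero for $j>0$.

The first projection $Y\times Y\to Y$ is a product of projective bundles. By the projective bundle formula, the image of $\CH^m(Y\times Y)$ in $\CH^m(Y_L\times Y_L)/p$ therefore has dimension at most one. So it is spanned by the diagonal. Consequently, for every $m$-dimensional subvariety of $Y\times Y$, the degrees of the two projections are congruent modulo $p$. Apply this to the closure of the image of the map $\Spec L'\to Y\times Y$ given by the generic point and the chosen point.
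\end{proof}

Let $\Omega$ be the function field of the frame bundle of $\cE$ over $\cX_K$, and let $P$ be the tautological object of $\cX_K$ over $\Omega$. The extension $\Omega/K$ is regular. Together with the generic point of $Y_\Omega$, the object $P$ defines an object $\xi$ of $\cP$ over $\Omega(Y)$. This field is the function field of the space of pairs of frames of $\cE$ and $\cE'$ over $\cP$. Every object of $\cP_\eta$ therefore becomes isomorphic to a pullback of $\xi$ over a purely transcendental extension, namely the function field of its own space of frames. By Lemma~\ref{lem.adm}(c), it suffices to prove
\begin{equation}\label{e.goal}
\ed(\xi;p)\le\ed_\kappa(\cX;p).
\end{equation}

\subsection*{A valuation}
Put $\cX_L=\cX_K\times_KL$. A simple bundle on $\cX_L$ is acted on trivially by the unipotent group $N$, and so has a single $C$-weight. The tautological line bundles and their tensor products realize every weight. After twisting by one of them, a simple bundle descends to $L$, so it has rank one. Hence every bundle on $\cX_L$ has a complete flag.

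Let $n$ be the rank of $\cE$, let $W=\cE^{\oplus n}$ on $\cX_L$, and choose a complete flag
\[ W=W_0\supset W_1\supset\dots\supset W_e=0 . \]
The total space of $W$ contains the frame bundle as a dense open subspace. Let $M\supset L$ be its function field and $P'$ the tautological object of $\cX_L$ over $M$.

Let $\Phi$ be the function field of the fibre of $W$ at the object $P_{\Omega(Y)}$ of $\cX_L$. Then $M\subset\Phi$, and $P'_\Phi\simeq P_\Phi$ in $\cX_L$. The successive orders of vanishing along the flag define a valuation $w\colon\Phi^\times\to\ZZ^e$ which is trivial on $\Omega(Y)$ and has residue field $\Omega(Y)$.

We claim that the residue field of $w|_M$ is $L$. Let $f\in M$ satisfy $w(f)=0$. The fibre is flat over $W$, and $W_1$ pulls back to a reduced hyperplane in it. Hence $f$ is a unit at the generic point of the smooth substack $W_1$, and restricts to a rational function on $W_1$. Continuing down the flag, we find that the residue of $f$ is a function on $W_e=\cX_L$, that is, an element of $L$.

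\subsection*{Choosing a point}
There is a finite extension $M'/M$ of degree prime to $p$ such that $P'_{M'}$, viewed in $\cX$, descends to an object $P_0$ over a field $M_0$ with $\trdeg_\kappa M_0\le\ed_\kappa(\cX;p)$. The fibre of $\cP$ over $P_0$ is a product of projective spaces. Choose any $M_0$-point of it. This gives a point $y\in Y(M')$ such that the object $(P'_{M'},y)$ of $\cP$ descends to $M_0$.

Choose a residue field $\Phi'$ of $M'\otimes_M\Phi$ of degree prime to $p$ over $\Phi$. By Lemma~\ref{lem.adm}(a), extend $w$ to a valuation $w'$ of $\Phi'$ whose residue field $\Psi$ has degree prime to $p$ over $\Omega(Y)$. Let $L'\subset\Psi$ be the residue field of $w'|_{M'}$; by the claim it is finite over $L$. Since $\Omega(Y)/L$ is regular, $\Psi_0=L'\otimes_L\Omega(Y)$ is a subfield of $\Psi$. So both $[L':L]$ and $[\Psi:\Psi_0]$ are prime to $p$.

As $Y$ is proper, $y$ specializes to a point $\bar y\in Y(L')$. By Lemma~\ref{lem.rigid}, $\bar y$ defines an embedding $K(Y)\hookrightarrow L'$ of degree prime to $p$. Now $\Psi_0$ is the fraction field of $L'\otimes_K\Omega$. So $\bar y$, viewed in $Y_\Omega(\Psi)$, defines an $\Omega$-embedding $\Omega(Y)\hookrightarrow\Psi$ of degree prime to $p$.

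It follows that $y\in Y_\Omega(\Phi')$ defines an $\Omega$-embedding $j\colon\Omega(Y)\hookrightarrow\Phi'$ on whose image $w'$ is trivial, and that $\Phi'$ is admissible over this image. Moreover
\[ j^*\xi=(P_{\Phi'},y)\simeq(P'_{\Phi'},y) \]
descends to $M_0$. Lemma~\ref{lem.adm}(c) gives $\ed(\xi;p)=\ed(j^*\xi;p)\le\trdeg_\kappa M_0$. This proves \eqref{e.goal} and the theorem. \qed

\section{Unipotent groups}\label{s.unip}

In this section $\kappa$ is $p$-special of characteristic $p$ and $U$ is a unipotent $\kappa$-group. Embedding $U$ in a group of unitriangular matrices gives a central series whose quotients are subgroups of $\Ga$. Since the Galois group is pro-$p$, it can be refined so that each quotient is $\Ga$, $\alpha_p$ or $\ZZ/p$.

If $A$ is a central subgroup of one of these three types, then
\begin{equation}\label{e.delta}
\delta(U/A)\le\delta(U).
\end{equation}
For smooth $A$ this is an equality. For $A=\alpha_p$, the scheme $U$ is obtained from $U/A$ by adjoining one variable and one equation, which cannot lower the dimension of the tangent space.

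Let $A=\alpha_p$ or $\ZZ/p$. It is the kernel of $\varphi(z)=z^p-az$ on $\Ga$, with $a=0$ or $1$. Over an affine scheme $B$ we have $H^1(B,A)=\mathcal O(B)/\varphi\,\mathcal O(B)$ and $H^2(B,A)=0$. So every $U/A$-torsor $X\to B$ lifts to a $U$-torsor $X'$. Every other lift has the form $f\cdot X'$, the twist of $X'$ by the $A$-torsor $\varphi(z)=f$.

If $c$ is the coordinate on $\Aff^1$, then every lift of $X$ over an affine $B$-scheme is pulled back from the torsor $c\cdot X'$ over $B\times\Aff^1$. We call this the \emph{universal lift}. Its total space $X'\times^A\Ga$ is a $\Ga$-torsor over $X$, hence isomorphic to $X\times\Aff^1$.

Thus each step of the central series costs at most one parameter. The following lemma will let us avoid that cost once there are more than $\delta(U)$ parameters.

\begin{lem}\label{lem.frob}
Let $K_0/\kappa$ be finitely generated of transcendence degree $>\delta(U)$. Then every $U$-torsor over $K_0$ descends to a subfield $K_1$ with $\Omega^1_{K_0/K_1}\ne0$.
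\end{lem}

\begin{proof}
Spread the torsor out to $X\to B$, with $B$ affine and $\kappa(B)=K_0$. Let $U_1$ be the Frobenius kernel of $U$. It has order $p^\ell$, where $\ell=\dim\Lie U$. The subgroup $U/U_1\subset U^{(p)}$ acts freely on the Frobenius twist $X^{(p)}$. The quotient is finite over $B^{(p)}$, hence affine. The relative Frobenius exhibits $X/U_1$ as a pullback of this $U/U_1$-torsor.

Intersecting $U_1$ with a central series of $U$ gives $\ell$ steps with quotient $\alpha_p$. Form the universal lift $\ell$ times, starting from $X^{(p)}$. We obtain a $U$-torsor $X^+\to B^+$ with $X^+\simeq X^{(p)}\times\Aff^\ell$, and a map $B\to B^+$ with $X=B\times_{B^+}X^+$. The composite $X\to X^+\to X^{(p)}$ is the relative Frobenius.

Hence $\Omega^1_{X/X^+}$ is the quotient of $\Omega^1_{X/\kappa}$ by $\ell$ sections. Its fibres have dimension at least $\dim X-\ell=\dim B-\delta(U)>0$. It is the pullback of $\Omega^1_{B/B^+}$. So we may take for $K_1$ the residue field of the image in $B^+$ of the generic point of $B$.
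\end{proof}

\begin{lem}\label{lem.absorb}
Let $\KK=K((t))$, where $K\supset\kappa$ is a field. Let $P$ be a $U$-torsor over $\KK$ whose coordinate ring is geometrically reduced over $\kappa$. Then $P$ descends to a finitely generated subfield of transcendence degree $\le\delta(U)+1$ on which the $t$-adic valuation is non-trivial. If $A\simeq\Ga$, $\alpha_p$ or $\ZZ/p$ is central in $U$, then $\delta(U)$ may be replaced by $\delta(U/A)$.
\end{lem}

\begin{proof}
For $U=1$ take $\kappa(t)$. By \eqref{e.delta} and induction along a central series, it suffices to deduce the second assertion from the first assertion for $P/A$. Put $d=\delta(U/A)$, and let $K_0$ be the field provided for $P/A$.

If $A=\Ga$, then lifts of torsors exist and are unique, so $P$ descends to $K_0$. Let $A=\ker\varphi$. If $P/A$ descends to a field of transcendence degree $\le d$, then $P$ descends after adjoining one element $c$. We may give $c$ a pole by adding $\varphi(t^{-n})$, and we are done.

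Otherwise $\trdeg_\kappa K_0=d+1$, and $K_0$ is finite and inseparable over the subfield $K_1$ given by Lemma~\ref{lem.frob} for $U/A$. After enlarging $K_1$ we may assume that
\[ K_0=K_1(\rho),\qquad \rho\notin K_1,\qquad g=\rho^p\in K_1 . \]
Choose $\pi\in K_1$ with $0<|\pi|<1$. Spread the $U/A$-torsor over $K_1$ out to $X\to B$, where $B$ is affine of dimension $d+1$ and $g,\pi^{\pm1}$ are regular on $B$.

The generic fibre of $X[g^{1/p}]\to B$ is our torsor over $K_0$. Its coordinate ring embeds in that of $P$, so it is geometrically reduced over $\kappa$. Hence $X$ is generically smooth over $\kappa$, and $dg$ is generically non-zero. The locus where $g\colon X\to\Aff^1$ is smooth is open and invariant. After shrinking $B$, we may assume that it is all of $X$.

Let $I$ be the affine $\KK$-scheme of pairs consisting of a point $b$ of $B$ and an isomorphism $X_b\simeq P/A$. It is a twisted form of $X$, so $g\colon I\to\Aff^1_\KK$ is smooth. It has a point $x_0\in I(\KK)$ with $g(x_0)=\rho^p$ and $|\pi(x_0)|<1$. Fix a lift of $X$ to a $U$-torsor $X'\to B$. Over $I$, both $P$ and $X'$ lift the same torsor. So $P_I\simeq f\cdot X'_I$ for some regular function $f$ on $I$.

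We will show that, for large $n$, the torsor $(g\pi^{-pn})\cdot X'$ over $B$ specializes to $P$. By the implicit function theorem, there is an analytic disc $|u|\le s$ in $I$, centered at $x_0$, with parameter $u=g-\rho^p$. Take it so small that $f$ and $\pi$ are convergent power series on it and $\pi$ has Gauss norm $<1$. For large $n$, the right side of
\[ u=\pi^{pn}f-a\rho\,\pi^{(p-1)n} \]
has Gauss norm $<s$. It is then a contraction of the disc, so the equation has a solution $x\in I(\KK)$. At this point
\[ g\pi^{-pn}-f=\varphi(\rho\pi^{-n}). \]

Thus $P$ is isomorphic to the fibre of $(g\pi^{-pn})\cdot X'$ at the image $b\in B(\KK)$ of $x$. The field $\kappa(b)$ has transcendence degree at most $d+1$, and it contains the element $\pi(x)$ with $0<|\pi(x)|<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.unip}]
Let $P$ be the generic fibre of $\GL_n\to\GL_n/U$, so that $\ed(U;p)=\ed(P;p)$. Let $K$ be a $p$-special closure of $\kappa(\GL_n/U)$. The field $K((t))$ is separable over $\kappa(\GL_n/U)$, so Lemma~\ref{lem.absorb} applies to $P_{K((t))}$.

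We finish as in \cite{RV}. A $p$-special field $K$ is large \cite{CT}, so every $K$-scheme of finite type with a $K((t))$-point has a $K$-point \cite[Proposition 1.1]{Po}. Lemma~\ref{lem.adm}(b) now gives $\ed(P;p)=\ed(P_K;p)\le\ed(P_{K((t))})$.
\end{proof}

\section{Groups of small height}\label{s.height}

Throughout this section $\Char k=p$. The following bound is known; see \cite{BC} for an argument of this kind when $p=2$.

\begin{lem}\label{lem.tsen}
Over an algebraically closed field $\Omega$ of characteristic $p$, we have $\ed(\mu_p^r\times\ZZ/p;p)\ge r+1$.
\end{lem}

\begin{proof}
A torsor consists of elements $b_1,\dots,b_r$ modulo $p$th powers and a cyclic \'etale algebra $R$ of degree $p$. It determines, up to isomorphism, the form
\[ \sum_{0\le i_1,\dots,i_r<p} b_1^{i_1}\cdots b_r^{i_r}\,\mathrm{Nm}_R(z_{i_1,\dots,i_r}) \]
of degree $p$ in $p^{r+1}$ variables. By the Tsen--Lang theorem, this form is isotropic if the torsor descends to a field of transcendence degree $\le r$ over $\Omega$.

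Take independent variables $c,b_1,\dots,b_r$, and define $R$ by $z^p-z=c$. Given an extension of $\Omega(c)(b_1,\dots,b_r)$ of degree prime to $p$, extend the lexicographic valuation to it as in Lemma~\ref{lem.adm}(a). The polynomial $z^p-z-c$ stays irreducible over the residue field. So $R$ is a field, and non-zero norms have values divisible by $p$. The monomials in the $b_i$ have distinct values modulo $p$. Hence the form is anisotropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.height}]
Let $X$ be a tower with $S^0$ unipotent. Then $S^0$ meets every subgroup of multiplicative type trivially, so it has height $\le1$. Consider the finite unipotent group $U$ in \eqref{e.upper}.

If $U^0\ne1$, then $U^0$ contains a subgroup $A\simeq\alpha_p$ central in $U$. As $U^0$ has height one, comparing orders gives $\delta(U/A)=\delta(U)-1$. So $\ed(U;p)\le\delta(U)$ by Proposition~\ref{prop.unip}. If $U^0=1$, then $\ed(U;p)\le\varepsilon(S)$ by the same proposition. In either case
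\[ \ed(G;p)+\dim G\le\dim X+\dim\Lie S+\varepsilon(S). \]

Now let $X$ be tight. If $\varepsilon(S)=0$, the opposite inequality is part of \eqref{e.main}. If $\varepsilon(S)=1$, the connected group $\mu_p^r\subset H$ centralizes the \'etale normal subgroup $S$. So $H$ contains $\mu_p^r\times\ZZ/p$. By \eqref{e.generic}, \eqref{e.subgroup} and Lemma~\ref{lem.tsen},
\[ \ed(G;p)+\dim G\ge\dim Y+r+1=\dim X+1 . \]
The last assertion holds because $V$ is equivariantly birational to a tight tower.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.lie}]
By Theorem~\ref{thm.main}, it suffices to show that $\ed(G)\le\dim V+s$, where $s=\dim\Lie S$. Choose a dense open substack of $[V/G]$ which is a gerbe over a variety of dimension $\dim V$, and on which the stabilizers in $T$ are trivial. Its inertia groups are then unipotent, of height $\le1$ and of order $p^s$.

Since $k$ is infinite, every $G$-torsor over a field lifts to this substack. So it comes from a gerbe $BU$ over a field of transcendence degree $\le\dim V$, where $U$ has a central series with $s$ quotients $\alpha_p$. Each quotient costs at most one parameter.
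\end{proof}

\begin{exa}
Let $k$ be algebraically closed, $p$ odd and $W=k[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$. Let $\mathfrak h\subset\End W$ be the restricted Lie algebra spanned by $1$, the $x_i$ and the $\partial/\partial x_i$. A restricted module on which $1\in\mathfrak h$ acts by a non-zero scalar is a module over a matrix algebra of degree $p^m$. So we may take $V=W$. The vector $\prod(1+x_i)$ has trivial stabilizer in $\mathfrak h$, so the height one group of $\mathfrak h$ has essential dimension $p^m$.

Now let $G$ be the height one group of $W\rtimes\mathfrak h$, where $W$ is abelian with zero $p$-operation. Then $\Lie S=W$, and
\[ \ed(G)=\ed(G;p)=2p^m . \]
The bound \eqref{e.tv} gives only $p^m+2m+1$.
\end{exa}

\begin{exa}\label{ex.ell}
Let $k$ be algebraically closed and $G=E[p]$, where $E$ is a supersingular elliptic curve. Then $G$ is unipotent, $V=0$ and $\lambda=1$. The weight one representations of the theta group of a line bundle of degree $p$ on $E$ have dimension divisible by $p$. By \cite[Theorem 4.4 and Remark 4.5]{KM}, the generic $G$-torsor therefore gives a Brauer class of index $p$.

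This class survives extensions of degree prime to $p$, and by Tsen's theorem it cannot come from a field of transcendence degree $\le1$. Hence $\ed(G;p)=2$. The group $\alpha_{p^2}\subset\Ga$ has the same order and the same restricted Lie algebra, but $\ed(\alpha_{p^2};p)=1$. So the hypothesis on the height in Theorem~\ref{thm.height} cannot be dropped.
\end{exa}

\end{document}
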